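\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rmax}{rmax}

\title{\Large\textbf{On the mixed packing problem\\ for Lagrangian subtori}}
\author{Claude}
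\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We solve the mixed packing problem of Biran and Cornea for Lagrangian subtori of symplectic tori of dimension at least four. For every linear symplectic form, volume is the only obstruction. In particular, the standard Lagrangian torus in $\RR^{2n}/\ZZ^{2n}$ has width $(n!)^{1/n}$ and is not a Lagrangian barrier. The result holds for packings by arbitrary concave toric domains. We also prove an analogue for the real locus of a real hyperk\"ahler manifold.
\end{abstract}

\section{Introduction}

A collection of balls can be embedded disjointly and symplectically in a closed symplectic manifold $(M,\omega)$ only if its total volume is less than that of $M$. Holomorphic curves may impose further restrictions, and the \emph{symplectic packing problem} is to find them all \cite{Gro85, MP94, Bir97}.

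The problem has a refinement in the presence of a Lagrangian submanifold $L\subset M$. Biran \cite{Bir01} discovered that $L$ can be a \emph{barrier}: removing it may decrease the size of the largest embedded ball. For example, one ball fills $\CC\PP^n$, but a ball that avoids $\RR\PP^n$ covers at most $2^{-n}$ of the volume. Barraud and Cornea \cite{BaC07} considered balls that meet $L$ exactly along their real part; the supremum of their capacities is the \emph{width} of $L$. The \emph{mixed packing problem} of Biran and Cornea \cite{BiC09} asks which collections of balls of these two kinds can be embedded at the same time.

Many obstructions are known \cite{Bir01, BiC09, BM14, BS22, Hin24}. Sharp constructions have mostly concerned rational and ruled four-manifolds \cite{Buh10, Rie14, BLW14}. Without a Lagrangian, on the other hand, there is a class of manifolds for which the packing problem is solved in all dimensions. Following work of Latschev, McDuff and Schlenk in dimension four \cite{LMS13}, Entov and Verbitsky showed that packings of K\"ahler tori and hyperk\"ahler manifolds by balls, and by ellipsoids, are obstructed only by volume \cite{EV16, EV18}. Their theorems do not control the position of the packing with respect to a given Lagrangian. This leaves the following question.

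\begin{question}\label{question}
Let $L$ be a Lagrangian subtorus of a symplectic torus. Is there any obstruction to mixed packings other than volume?
\end{question}

\noindent
We show that there is none. The proof applies to more shapes than balls, so we begin by describing these.

Let $\omega_0=\sum dx_j\wedge dy_j$ be the standard form on $\CC^n$, and put $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. Let $P\subset\RR^n_{\geq0}$ be a closed convex set with bounded complement, such that $0\notin P$ and $P+\RR^n_{\geq0}=P$. Let $\Omega$ be the closure of $\RR^n_{\geq 0}\setminus P$. We call
\[
X_\Omega=\mu^{-1}(\Omega)\subset\CC^n
\]
a \emph{concave toric domain}; for $n=2$, compare \cite{CCFHR14}. Its volume is the Lebesgue measure of $\Omega$. When $\Omega=\{\sum m_j/a_j\leq1\}$ one obtains an ellipsoid, and when moreover all $a_j$ equal $a$, the closed ball of capacity $a$. A symplectic embedding of $X_\Omega$ will mean the restriction of a symplectic embedding of an open neighbourhood.

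\begin{definition}\label{def:packing}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and $L\subset M$ a non-empty closed Lagrangian submanifold. A symplectic embedding $f\colon X_\Omega\to M$ is \emph{relative} if $f^{-1}(L)=X_\Omega\cap\RR^n$, and \emph{absolute} if $f^{-1}(L)=\emptyset$. Consider finite families of concave toric domains with
\begin{equation}\label{eq:volume}
\sum_{i=1}^r\vol(X_{\Omega_i})<\vol(M,\omega)=\frac1{n!}\int_M\omega^n.
\end{equation}
The \emph{relative packings of $(M,L)$ are unobstructed} if every such family admits relative embeddings with pairwise disjoint images. The \emph{mixed packings of $(M,L)$ are unobstructed} if every such family admits embeddings with pairwise disjoint images, each relative or absolute as prescribed in advance.
\end{definition}

\noindent
Condition (\ref{eq:volume}) is clearly necessary. Throughout the paper, $n\geq2$.

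\begin{theorem}\label{thm:tori}
Let $\omega$ be any linear symplectic form on $T=\RR^{2n}/\ZZ^{2n}$, and let $L_0\subset T$ be a Lagrangian subtorus. Then the mixed packings of $(T,L_0)$ are unobstructed.

More generally, let $L\subset T$ be the inverse image of a non-empty set of $2$-torsion points of $T/L_0$. The relative packings of $(T,L)$ are unobstructed. If $L$ has fewer than $2^n$ components, then so are the mixed packings.
\end{theorem}

\noindent
Applying this to a single ball determines the two invariants mentioned above. Recall that the \emph{Gromov width} of a symplectic manifold is the supremum of the capacities of the balls that embed in it.

\begin{corollary}\label{cor:width}
The width of $L_0$ and the Gromov width of $T\setminus L_0$ are both equal to $(\int_T\omega^n)^{1/n}$. In particular, $L_0$ is not a barrier. For the standard form on $\RR^{2n}/\ZZ^{2n}$, both numbers are $(n!)^{1/n}$.
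\end{corollary}

We take from \cite{LMS13, EV16} the idea of producing packings from complex structures with few subvarieties, by means of the Demailly--P\u aun theorem \cite{DP04}. The use of real structures to keep track of a Lagrangian in packing problems goes back to Rieser \cite{Rie14}. A point of a compact connected complex $n$-fold $X$ is \emph{simple} if it lies on no irreducible closed analytic subset $V$ with $0<\dim V<n$. We call $X$ \emph{simple} if all points outside a countable union of proper closed analytic subsets are simple. The proof of Theorem \ref{thm:tori} has two parts:
\begin{enumerate}
\item\label{stepone} Construct mixed packings for every symplectic form that \emph{dominates} a real K\"ahler form on a simple manifold.
\item\label{steptwo} Find a simple complex structure on $T$, a real structure fixing $L_0$, and a real K\"ahler form that is dominated by $\omega$ and has nearly the same volume.
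\end{enumerate}

\noindent
The outcome of part \ref{stepone} is the following criterion. We write $M^\sigma$ for the fixed locus of an involution $\sigma$.

\begin{theorem}\label{thm:criterion}
Let $(M,J)$ be a simple compact complex manifold, with an anti-holomorphic involution $\sigma$ and a K\"ahler form $\kappa$ such that $\sigma^*\kappa=-\kappa$. Let $L$ be a non-empty union of components of $M^\sigma$. Let $\omega$ be a closed $2$-form with $\omega|_L=0$ and
\begin{equation}\label{eq:dominate}
\omega(v,Jv)>\kappa(v,Jv)\qquad\text{for every non-zero tangent vector }v.
\end{equation}
Then any finite family of concave toric domains of total volume less than $\vol(M,\kappa)$ admits disjoint relative embeddings in $(M,\omega)$. If $L\neq M^\sigma$, each of the embeddings may be prescribed to be relative or absolute.
\end{theorem}

The form $\omega$ is not required to be of type $(1,1)$, nor to be anti-invariant. This matters, because in general no linear anti-symplectic involution of $T$ fixes $L_0$ (Remark \ref{rem:noinvolution}). In part \ref{steptwo}, we choose a complex structure for which $L_0$ is very small compared with $T/L_0$. The invariant part of $\omega$ then becomes negligible in (\ref{eq:dominate}). We conclude by the density of simple tori among real tori (Proposition \ref{prop:density}).

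Theorem \ref{thm:criterion} also applies to hyperk\"ahler manifolds. By this we mean simply connected compact K\"ahler manifolds whose holomorphic $2$-forms are the multiples of a symplectic one.

\begin{theorem}\label{thm:hk}
Let $X$ be a hyperk\"ahler manifold with an anti-holomorphic involution $\sigma$ and a K\"ahler form $\omega$ such that $\sigma^*\omega=-\omega$. Let $L$ be a non-empty union of components of $X^\sigma$. The relative packings of $(X,L)$ are unobstructed. If $L\neq X^\sigma$, then so are the mixed packings.
\end{theorem}

\noindent
Thus every component of the real locus of a real K3 surface has the largest width that volume permits. If the real locus is disconnected, none of its components is a barrier. We do not decide whether the \emph{entire} real locus can be a barrier in Theorem \ref{thm:hk}, or the union of all $2^n$ tori in Theorem \ref{thm:tori}.

\section{Toric domains and their potentials}

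\subsection{Generalities}\label{sec:generalities}

We put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. Thus $dd^c(\pi|z|^2)=\omega_0$, and $dd^c\log|f|^2$ is the current of integration along the divisor of a holomorphic function $f$. A $2$-form $\omega$ \emph{tames} $J$ if $\omega(v,Jv)>0$ for all $v\neq0$. Such forms are non-degenerate, and they form a convex set.

Fix a regularized maximum $\rmax\colon\RR^2\to\RR$ as in \cite[Lemma I.5.18]{Dem}. This function is smooth, convex and non-decreasing in each variable. It satisfies
\[
\max\leq\rmax\leq\max+1,\qquad \rmax(a+c,b+c)=\rmax(a,b)+c,
\]
and it equals $\max(a,b)$ when $|a-b|\geq1$. Let $\kappa$ be a K\"ahler form. By adding a local potential of $\kappa$, one sees that the smooth functions $u$ with $\kappa+dd^cu\geq0$ are stable under $\rmax$.

We will use Moser's argument in the following form.

\begin{lemma}\label{lem:moser}
Let $\omega$ and $\omega'=\omega+d\beta$ be closed $2$-forms taming the same complex structure on a closed manifold $M$. Let $L$ be a closed $\omega$-Lagrangian submanifold on which $\beta$ pulls back to zero. Then there is a diffeomorphism $\Phi$ of $M$ with $\Phi^*\omega'=\omega$ and $\Phi(L)=L$.
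\end{lemma}

\begin{proof}
For $t\in[0,1]$, the form $\omega_t=\omega+t\,d\beta$ is symplectic, and $L$ is Lagrangian for it. Define $v_t$ by $\iota_{v_t}\omega_t=-\beta$. Along $L$, the field $v_t$ is $\omega_t$-orthogonal to $TL$, hence tangent to $L$. Its flow $\Phi_t$ therefore preserves $L$. Since $\frac{d}{dt}\Phi_t^*\omega_t=0$, we may take $\Phi=\Phi_1$.
\end{proof}

\subsection{Monomial ideals}

Let $\fa\subset\CC\{z_1,\dots,z_n\}$ be a monomial ideal whose zero set is the origin. Its \emph{Newton polyhedron} $P(\fa)\subset\RR^n_{\geq0}$ is the convex hull of the exponents of the monomials in $\fa$. Write $\covol(P)$ for the measure of $\RR^n_{\geq0}\setminus P$. The multiplicity of $\fa$ is given by
\begin{equation}\label{eq:multiplicity}
e(\fa)=n!\,\covol(P(\fa)),
\end{equation}
see \cite{Tei88}. Let $A$ be the set of exponents of the minimal monomial generators of $\fa$. For $\theta>0$, define
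\[
g_{\fa,\theta}(z)=\theta\log\sum_{m\in A}|z^m|^2.
\]
This function is plurisubharmonic, smooth away from the origin, and depends only on the $|z_j|^2$.

\begin{lemma}\label{lem:approx}
Let $X_{\Omega_1},\dots,X_{\Omega_r}$ be concave toric domains of total volume less than $v$. There exist $\theta>0$ and monomial ideals $\fa_1,\dots,\fa_r$, each with zero set the origin, such that
\[
\Omega_i\cap\theta P(\fa_i)=\emptyset\quad\text{for all }i,\qquad\text{and}\qquad \theta^n\sum_i e(\fa_i)<n!\,v.
\]
\end{lemma}

\begin{proof}
Consider one domain $X_\Omega$, defined by a convex set $P$. For $\varepsilon>0$, put $P'=(1+\varepsilon)P$. If $m\in P$, every point of $\RR^n_{\geq0}$ close to $(1+\varepsilon)m$ lies in $m+\RR^n_{\geq0}\subset P$. Hence $P'\cap\Omega=\emptyset$.

For an integer $k\geq1$, let $\fa^{(k)}$ be generated by the $z^m$ with $m\in\ZZ^n\cap kP'$. Put $P_k=\frac1kP(\fa^{(k)})\subset P'$. There is an integer $N$ such that $P'$, and hence every $P_k$, contains $N$ times each standard basis vector. So the zero set of $\fa^{(k)}$ is the origin, and the complements of the $P_k$ lie in a fixed simplex.

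Let $m$ be an interior point of $P'$. For $k$ large, rounding the coordinates of $m$ down to multiples of $1/k$ gives a point of $P'$, so that $m\in P_k$. By dominated convergence and (\ref{eq:multiplicity}),
\[
\frac{e(\fa^{(k)})}{n!\,k^n}=\covol(P_k)\longrightarrow\covol(P')=(1+\varepsilon)^n\vol(X_\Omega).
\]
Apply this to all the $\Omega_i$ with the same small $\varepsilon$ and the same large $k$, and put $\theta=1/k$.
\end{proof}

\subsection{The local model}

Truncating the pole of $g_{\fa,\theta}$ at a great depth creates a toric domain near the origin. Related truncations are used to construct K\"ahler embeddings in \cite{Eck17, WN15, LW23}. Let $B_\rho\subset\CC^n$ denote the open ball of radius $\rho$.

\begin{lemma}\label{lem:local}
Let $g=g_{\fa,\theta}$, and let $X_\Omega$ be a concave toric domain with $\Omega\cap\theta P(\fa)=\emptyset$. Fix $\rho\in(0,1]$ and $C>0$. The following holds for all sufficiently large $K$.

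Let $h(z)=H(|z_1|^2,\dots,|z_n|^2)$, with $H$ smooth, be a strictly plurisubharmonic function on $\overline{B}_\rho$ such that
\[
|h-\max(g,-K)|\leq C.
\]
Then there is a symplectic embedding $f\colon X_\Omega\to(B_\rho,dd^ch)$ with $f^{-1}(\RR^n)=X_\Omega\cap\RR^n$.
\end{lemma}

\begin{proof}
\emph{Step 1: Darboux coordinates.} Put $s_j=|z_j|^2$ and $H_j=\partial H/\partial s_j$. We have
\[
\frac{\partial(s_jH_j)}{\partial s_j}=\frac{\partial^2h}{\partial z_j\partial\bar z_j}>0.
\]
It follows that $H_j>0$ everywhere, including where $s_j=0$. Define
\[
\Psi\colon B_\rho\to\CC^n,\qquad \Psi(z)_j=z_j\sqrt{H_j/\pi}.
\]
This map is smooth and commutes with the rotations of the coordinates, and $\Psi^{-1}(\RR^n)=B_\rho\cap\RR^n$. Where no coordinate vanishes, we have
\[
d^ch=\frac1{2\pi}\sum_j s_jH_j\,d\arg z_j=\Psi^*d^c(\pi|z|^2).
\]
By continuity, $\Psi^*\omega_0=dd^ch$ on $B_\rho$. In particular, $\Psi$ is a local diffeomorphism.

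For $I\subset\{1,\dots,n\}$, consider the points whose non-zero coordinates are those indexed by $I$. On this set, $h$ is a function $F_I(t)$ of the variables $t_j=\log s_j$, $j\in I$. These range over the convex set
\[
D_I=\Big\{t\in\RR^I:\ \sum_{j\in I}e^{t_j}<\rho^2\Big\}.
\]
The function $F_I$ is strictly convex, and the non-zero coordinates of $\mu\circ\Psi$ are those of $\nabla F_I$. So $\nabla F_I$ is injective. As $\Psi$ preserves $I$ and the arguments of the coordinates, $\Psi$ is injective as well. Thus it is a symplectomorphism onto an open, rotation-invariant subset of $\CC^n$.

\medskip\noindent
\emph{Step 2: For $K$ large, the image of $\mu\circ\Psi$ contains $\Omega$.} Let $a\in\Omega$. Separating $a$ from the closed convex set $\theta P(\fa)$, we find $w\in\RR^n$ with
\begin{equation}\label{eq:separate}
\langle a,w\rangle<1\leq\langle m,w\rangle\qquad\text{for all }m\in\theta P(\fa).
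\end{equation}
Here the normalization is possible because $\theta P(\fa)$ is stable under adding $\RR^n_{\geq0}$, which forces $w_j\geq0$. In fact $w_j>0$, since $\theta P(\fa)$ meets every coordinate axis. By compactness of $\Omega$, there are a finite set of such vectors and a number $c<1$ such that every $a\in\Omega$ satisfies $\langle a,w\rangle\leq c$ for some $w$ in the set.

Fix $a$ and such a $w$. Since $\mu(\Psi(0))=0$, we may assume that $I=\{j:a_j>0\}$ is not empty. Consider
\[
G(t)=F_I(t)-\sum_{j\in I}a_jt_j,\qquad t\in\overline{D}_I.
\]
All $t_j$ are non-positive and $h$ is bounded, so $G$ tends to $+\infty$ at infinity and attains its minimum. On the boundary of $D_I$ we have
\[
G\geq\min_{|z|=\rho}g-C,
\]
a bound that does not depend on $K$.

For $K$ large, the point $t=(-Kw_j)_{j\in I}$ lies in $D_I$. There $g\leq-K+\theta\log|A|$ by (\ref{eq:separate}), so that
\[
G(t)\leq-(1-c)K+\theta\log|A|+C.
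\]
Hence, for $K$ beyond a bound independent of $a$ and $h$, the minimum of $G$ is attained in the interior. At that point $\nabla F_I=(a_j)_{j\in I}$. This proves Step 2, and we take $f=\Psi^{-1}$.
\end{proof}

\section{Density of simple real tori}

\subsection{Real points}\label{sec:realpoints}

Let $\sigma$ be an anti-holomorphic involution of a connected complex manifold $X$, and let $p\in X^\sigma$. There are holomorphic coordinates $z$ centred at $p$ with $z\circ\sigma=\bar z$. Indeed, start from coordinates $w$ in which $d\sigma_p$ is complex conjugation, and put $z=\frac12(w+\overline{w\circ\sigma})$. We call these \emph{real coordinates}.

A holomorphic function on a ball in $\CC^n$ that vanishes on a non-empty open subset of $\RR^n$ is zero. So a proper closed analytic subset of $X$ meets $X^\sigma$ in a nowhere dense set. Baire's theorem gives:

\begin{lemma}\label{lem:baire}
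The complement of a countable union of proper closed analytic subsets of $X$ meets $X^\sigma$ in a dense subset. In particular, if $X$ is compact and simple, then simple points are dense in every component of $X^\sigma$. \qed
\end{lemma}

We also note that $\sigma^*d^cu=-d^c(u\circ\sigma)$ for every smooth function $u$. Consequently,
\begin{equation}\label{eq:dc}
u\circ\sigma=u\quad\Longrightarrow\quad d^cu\text{ pulls back to zero on }X^\sigma.
\end{equation}

\subsection{Real tori without subvarieties}\label{sec:realtori}

Write the points of $T=\RR^{2n}/\ZZ^{2n}$ as $(x,y)$ with $x,y\in\RR^n/\ZZ^n$, and put $\sigma(x,y)=(x,-y)$. For $Y\in\GL_n(\RR)$, let $J_Y$ be the complex structure on $T$ with holomorphic coordinates $z=x+iYy$. Thus
\[
(T,J_Y)=\CC^n/(\ZZ^n+iY\ZZ^n),\qquad J_Y=\begin{pmatrix}0&-Y\\ Y^{-1}&0\end{pmatrix},
\]
and $\sigma$ is anti-holomorphic for every $Y$. The matrix $Y$ is not assumed to be symmetric.

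It is classical that a very general complex torus has no proper subvarieties of positive dimension. We need this within the real family above.

\begin{proposition}\label{prop:density}
If the entries of $Y$ are algebraically independent over $\QQ$, then every point of $(T,J_Y)$ is simple. In particular, $(T,J_Y)$ is simple for a dense set of $Y\in\GL_n(\RR)$.
\end{proposition}

\begin{proof}
Suppose that $V$ is an irreducible closed analytic subset of dimension $d$, with $0<d<n$. Its class
\[
\gamma\in H_{2d}(T,\QQ)=\textstyle\bigwedge^{2d}\QQ^{2n}
\]
is non-zero, since $T$ is K\"ahler. It pairs to zero with every form $dz_I\wedge d\bar z_{I'}$ of degree $2d$ with $|I|\neq|I'|$. These pairings are polynomials in the entries of $Y$ with coefficients in $\QQ(i)$, so they vanish identically. Hence $\gamma$ has type $(d,d)$ for $J_{Y'}$, for every $Y'\in\GL_n(\RR)$. Equivalently, $\gamma$ is killed by every $J_{Y'}$, acting as an element of the Lie algebra $\mathfrak{sl}_{2n}(\RR)$.

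Taking linear combinations of $J_{Y'}$ and $J_{2Y'}$, we see that the span of these matrices contains every matrix with zero diagonal blocks. Such matrices generate $\mathfrak{sl}_{2n}(\RR)$. But $\bigwedge^{2d}\RR^{2n}$ has no non-zero $\mathfrak{sl}_{2n}(\RR)$-invariant vector when $0<2d<2n$. This is a contradiction.
\end{proof}

\section{Potentials with prescribed poles}

In this section we show that, at simple points, the only restriction on the poles of a K\"ahler potential comes from their total multiplicity. For powers of the maximal ideal, this is the argument of \cite{EV16}. It rests on the following result \cite[Theorem 0.1]{DP04}.

\begin{theorem}[Demailly--P\u aun]\label{thm:DP}
Let $Z$ be a compact K\"ahler manifold. Let $\mathcal P\subset H^{1,1}(Z,\RR)$ be the set of classes $\alpha$ such that $\int_V\alpha^{\dim V}>0$ for every irreducible closed analytic subset $V\subset Z$. Then the K\"ahler cone of $Z$ is a connected component of $\mathcal P$.
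\end{theorem}

\begin{proposition}\label{prop:poles}
Let $(X,\kappa)$ be a compact connected K\"ahler $n$-fold, and let $p_1,\dots,p_r$ be distinct simple points. Choose coordinates centred at each $p_i$, and a monomial ideal $\fa_i$ in these coordinates with zero set $\{p_i\}$. Let $\theta>0$ satisfy
\[
\theta^n\sum_ie(\fa_i)<\int_X\kappa^n.
\]
Then there is a smooth function $\varphi$ on $X\setminus\{p_1,\dots,p_r\}$ such that
\[
\kappa+dd^c\varphi\geq0\qquad\text{and}\qquad \lim_{z\to p_i}\,(\varphi-g_{\fa_i,\theta})(z)=-\infty\quad\text{for all }i.
\]
Suppose moreover that $\sigma$ is an anti-holomorphic involution with $\sigma^*\kappa=-\kappa$, that $p_i\in X^\sigma$, and that the coordinates are real. Then $\varphi$ can be chosen $\sigma$-invariant.
\end{proposition}

\begin{proof}
Let $\fa\subset\mathcal O_X$ be the ideal sheaf which is $\fa_i$ at $p_i$ and trivial elsewhere. By Hironaka's theorem, there is a composition $\nu\colon Z\to X$ of blow-ups, with smooth centres over the $p_i$, such that $\fa\cdot\mathcal O_Z=\mathcal O_Z(-E)$ for an effective divisor $E$. The support of $E$ is $\nu^{-1}\{p_1,\dots,p_r\}$. The line bundle $\mathcal O_Z(-E)$ is generated by its sections near each fibre of $\nu$, and
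\[
\int_Z(-[E])^n=-\sum_ie(\fa_i),
\]
see \cite[\S4.3]{Ful98}.

Since $\nu$ is a composition of blow-ups, there is an effective exceptional divisor $F$ such that $-F$ is $\nu$-ample. After adding $E$ to it, we may assume that $F$ and $E$ have the same support. For $\eta>0$, consider the classes
\[
\alpha_t=\nu^*[\kappa]-t[E]-\eta[F],\qquad 0\leq t\leq\theta.
\]
For $\eta$ small, $\alpha_0$ is a K\"ahler class. We claim that, for $\eta$ small, all $\alpha_t$ lie in $\mathcal P$. Let $V\subset Z$ be irreducible of positive dimension. There are three cases.
\begin{itemize}
\item Suppose that $V=Z$. As $\eta\to0$, the number $\int_Z\alpha_t^n$ tends to $\int_X\kappa^n-t^n\sum e(\fa_i)>0$, uniformly in $t$. This fixes the choice of $\eta$.
\item Suppose that $V\subset\nu^{-1}(p_i)$. Then $\alpha_t|_V$ is the sum of the nef class $-t[E]|_V$ and the ample class $-\eta[F]|_V$, so its top power is positive.
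\item In the remaining case, $\nu(V)$ is an irreducible analytic subset with $0<\dim\nu(V)<n$. It contains none of the simple points $p_i$. So $V$ is disjoint from $E$ and $F$, and $\int_V\alpha_t^{\dim V}=\int_{\nu(V)}\kappa^{\dim V}>0$.
\end{itemize}
This proves the claim. By Theorem \ref{thm:DP}, the class $\alpha_\theta$ contains a K\"ahler form $\tilde\kappa$.

Choose hermitian metrics on $\mathcal O_Z(E)$ and $\mathcal O_Z(F)$, and let $s_E$ and $s_F$ be the canonical sections. The Poincar\'e--Lelong formula and the $dd^c$-lemma give a smooth function $u$ on $Z$ such that
\[
\varphi=\theta\log\|s_E\|^2+\eta\log\|s_F\|^2+u
\]
satisfies $\nu^*\kappa+dd^c\varphi=\tilde\kappa$ away from $E$. We view $\varphi$ as a function on $X\setminus\{p_1,\dots,p_r\}$. Near $\nu^{-1}(p_i)$, the function $\theta\log\|s_E\|^2-g_{\fa_i,\theta}\circ\nu$ is bounded. As $s_F$ vanishes on all of $\nu^{-1}(p_i)$, the required limit follows.

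Finally, assume given $\sigma$ as in the statement. The operator $-\sigma^*$ preserves semi-positive $(1,1)$-forms, so
\[
\kappa+dd^c(\varphi\circ\sigma)=-\sigma^*(\kappa+dd^c\varphi)\geq0.
\]
The functions $g_{\fa_i,\theta}$ are $\sigma$-invariant. We may therefore replace $\varphi$ by $\frac12(\varphi+\varphi\circ\sigma)$.
\end{proof}

\section{Mixed packings of symplectic tori}

\subsection{From potentials to packings}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By (\ref{eq:dominate}), the form $\omega$ tames $J$. So it is symplectic, and $L$ is Lagrangian. By compactness, there is $\delta>0$ with
\begin{equation}\label{eq:delta}
\omega(v,Jv)\geq(1+2\delta)\,\kappa(v,Jv)\qquad\text{for all }v.
\end{equation}

Let $X_{\Omega_1},\dots,X_{\Omega_r}$ be the given domains. By Lemma \ref{lem:baire}, we can choose distinct simple points $p_1,\dots,p_r\in M^\sigma$, with $p_i\in L$ if the $i$-th embedding is to be relative, and $p_i\notin L$ if it is to be absolute. Choose real coordinates at each $p_i$, defined near disjoint closed unit balls $\overline U_i$. Then $U_i\cap M^\sigma=U_i\cap\RR^n$ is connected, so
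\begin{equation}\label{eq:charts}
U_i\cap L=U_i\cap\RR^n\ \text{ if }p_i\in L,\qquad U_i\cap L=\emptyset\ \text{ if }p_i\notin L.
\end{equation}
Take $\theta$ and $\fa_i$ from Lemma \ref{lem:approx}, with $v=\vol(M,\kappa)$, and write $g_i=g_{\fa_i,\theta}$. Let $\varphi$ be the $\sigma$-invariant function of Proposition \ref{prop:poles}.

\medskip\noindent
\emph{Step 1: Make the potential rotation-invariant near the $p_i$.} Choose $C_0$ such that $g_i-C_0<\varphi-1$ near $\partial U_i$ for all $i$. Define
\[
\psi=\rmax(\varphi,\,g_i-C_0)\ \text{ on }U_i\setminus\{p_i\},\qquad \psi=\varphi\ \text{ outside the }U_i.
\]
This function is smooth away from the $p_i$, it is $\sigma$-invariant, and
\begin{equation}\label{eq:psi}
\kappa+dd^c\psi\geq0
\end{equation}
by Section \ref{sec:generalities}. Since $\varphi-g_i\to-\infty$ at $p_i$, there is $s_0\in(0,\frac12)$ such that $\psi=g_i-C_0$ on $\{0<|z|\leq s_0\}\subset U_i$, for all $i$.

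\medskip\noindent
\emph{Step 2: Make the background form rotation-invariant near the $p_i$.} Fix a smooth radial function $\chi$ on $\CC^n$, with compact support in $B_1$ and equal to $1$ near $\overline B_{1/2}$. For $0<s\leq s_0$, put
\[
u_s=\chi(z)\sqrt{s^2+|z|^2}\quad\text{on each }U_i,
\]
and extend $u_s$ by zero. This is a smooth $\sigma$-invariant function. It is plurisubharmonic on $\{|z|\leq\frac12\}$, and elsewhere its derivatives up to order two are bounded independently of $s$. We can therefore fix $\tau\in(0,1]$ such that
\begin{equation}\label{eq:tau}
\tau\,dd^cu_s\geq-\delta\kappa\qquad\text{on }M,\text{ for all }s.
\end{equation}
The function $\sqrt{1+|z|^2}$ is strictly plurisubharmonic. By scaling, there is $c_1>0$, independent of $s$, with
\begin{equation}\label{eq:large}
dd^cu_s\geq\frac{c_1}{s}\,\omega_0\qquad\text{on }\{|z|\leq s\}.
\end{equation}

Let $\lambda_i$ be the radial primitive of $\omega$ on $U_i$:
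\[
(\lambda_i)_z(v)=\int_0^1 t\,\omega_{tz}(z,v)\,dt.
\]
Then $|\lambda_i|=O(|z|)$. By (\ref{eq:charts}) and the hypothesis $\omega|_L=0$, the form $\lambda_i$ pulls back to zero on $U_i\cap L$. Let $\lambda^s$ be the $1$-form equal to $\chi(z/s)\lambda_i$ on each $U_i$, and to zero elsewhere. It is supported in the balls $\{|z|<s\}$, and $|d\lambda^s|$ is bounded independently of $s$.

By (\ref{eq:large}), we can now fix $s$ so small that
\[
\omega_1=\omega-d\lambda^s+\tau\,dd^cu_s
\]
tames $J$ on the balls $\{|z|\leq s\}$. On the balls $\{|z|\leq s/2\}$ we have $d\lambda^s=\omega$, hence
\[
\omega_1=\tau\,dd^c\sqrt{s^2+|z|^2}.
\]

\medskip\noindent
\emph{Step 3: Truncate the poles.} Let $K$ be so large that $g_i>-K+1$ on $\{s/2\leq|z|\leq s\}$ for all $i$. Define
\[
\psi_K=\rmax(g_i,-K)-C_0\ \text{ on }\{|z|\leq s\}\subset U_i,\qquad\psi_K=\psi\ \text{ elsewhere}.
\]
This function is constant near each $p_i$. It is smooth on $M$ and $\sigma$-invariant. Put
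\[
\omega'=\omega_1+dd^c\psi_K.
\]
We claim that $\omega'$ tames $J$. On the balls $\{|z|\leq s\}$, this holds because $\omega_1$ tames $J$ and $\psi_K$ is plurisubharmonic. Outside them, $\lambda^s=0$ and $\psi_K=\psi$, so (\ref{eq:delta}), (\ref{eq:psi}) and (\ref{eq:tau}) give
\[
\omega'(v,Jv)\geq\big((1+2\delta)-\delta-1\big)\,\kappa(v,Jv)=\delta\,\kappa(v,Jv).
\]

On $\{|z|\leq s/2\}\subset U_i$ we have $\omega'=dd^ch_i$, where
\[
h_i=\rmax(g_i,-K)+\tau\sqrt{s^2+|z|^2}.
\]
This is a strictly plurisubharmonic smooth function of the $|z_j|^2$, and $|h_i-\max(g_i,-K)|\leq2$. Since $s$ does not depend on $K$, Lemma \ref{lem:local} applies with $\rho=s/2$ and $C=2$. For $K$ large, it yields symplectic embeddings
\[
f_i\colon X_{\Omega_i}\to(U_i,\omega'),\qquad f_i^{-1}(\RR^n)=X_{\Omega_i}\cap\RR^n.
\]
Their images are disjoint. By (\ref{eq:charts}), $f_i$ is relative if $p_i\in L$, and absolute otherwise.

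\medskip\noindent
\emph{Step 4: Return to $\omega$.} We have $\omega'=\omega+d\beta$, with
\[
\beta=-\lambda^s+d^c(\tau u_s+\psi_K).
\]
By Step 2 and (\ref{eq:dc}), the form $\beta$ pulls back to zero on $L$. Lemma \ref{lem:moser} gives a diffeomorphism $\Phi$ with $\Phi^*\omega'=\omega$ and $\Phi(L)=L$. The maps $\Phi^{-1}\circ f_i$ are the required embeddings.
\end{proof}

\subsection{Lagrangian subtori}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Extend a basis of the primitive sublattice $H_1(L_0,\ZZ)\subset\ZZ^{2n}$ to a basis of $\ZZ^{2n}$. In the resulting coordinates $(x,y)$ we have $L_0=\{y=0\}$. As $L_0$ is Lagrangian,
\[
\omega=\omega_a+\omega_b,\qquad\omega_a=\sum_{j}dx_j\wedge d(Ay)_j,\qquad\omega_b=\sum_{j<k}b_{jk}\,dy_j\wedge dy_k,
\]
for a real $n\times n$ matrix $A$ and real numbers $b_{jk}$. We have $\omega^n=\omega_a^n$. Hence $A$ is invertible and $\vol(T,\omega)=|\det A|$.

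Let $\sigma(x,y)=(x,-y)$. Its fixed locus is the inverse image of the $2$-torsion subgroup of $T/L_0$. It has $2^n$ components, on each of which $\omega$ vanishes, and $L$ is a union of some of them.

Consider a finite family of concave toric domains of total volume $v<|\det A|$. Choose $\varepsilon\in(0,1)$ with $v<(1-\varepsilon)^n|\det A|$. For $R>0$ and $Y\in\GL_n(\RR)$, put
\[
\kappa_{R,Y}=\frac{1-\varepsilon}{R}\sum_jdx_j\wedge d(Yy)_j.
\]
This is a K\"ahler form for the complex structure $J_Y$ of Section \ref{sec:realtori}, and $\sigma^*\kappa_{R,Y}=-\kappa_{R,Y}$.

First take $Y=RA$, so that $\kappa_{R,Y}=(1-\varepsilon)\omega_a$. Put $y'=RAy$. In the coordinates $z=x+iy'$, the structure $J_Y$ is the standard one, and
\[
\omega_a=R^{-1}\omega_0,\qquad\omega_b=R^{-2}\sum_{j<k}b_{jk}\,d(A^{-1}y')_j\wedge d(A^{-1}y')_k.
\]
So there is a constant $C$, depending only on $\omega$, such that
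\[
|\omega_b(\xi,J_Y\xi)|\leq\frac CR\,\omega_a(\xi,J_Y\xi)\qquad\text{for all tangent vectors }\xi.
\]
Fix $R>C/\varepsilon$. For $Y=RA$, we then have
\[
\omega(\xi,J_Y\xi)>\kappa_{R,Y}(\xi,J_Y\xi)\quad\text{for all }\xi\neq0,\qquad\text{and}\qquad\vol(T,\kappa_{R,Y})>v.
\]
Both conditions are open in $Y$. By Proposition \ref{prop:density}, they hold for some $Y$ for which $(T,J_Y)$ is simple. Theorem \ref{thm:criterion} now provides the embeddings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:width}]
The ball of capacity $a$ has volume $a^n/n!$. By Theorem \ref{thm:tori}, it has both a relative and an absolute embedding whenever $a^n<\int_T\omega^n$. It has no embedding at all when $a^n>\int_T\omega^n$.
\end{proof}

\begin{remark}\label{rem:noinvolution}
The term $\omega_b$ cannot be removed by a better choice of linear involution. Take
\[
\omega=dx_1\wedge dy_1+dx_2\wedge dy_2+b\,dy_1\wedge dy_2.
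\]
A linear anti-symplectic map of $T$ that fixes $\{y=0\}$ pointwise has the form $(x,y)\mapsto(x+Ny,-y)$, where $N$ is an integral matrix with $N_{21}-N_{12}=2b$. Such a map exists only if $2b\in\ZZ$.
\end{remark}

\section{Real hyperk\"ahler manifolds}

Let $X$ be a hyperk\"ahler manifold of complex dimension $n$, and let $\mathcal X\to D$ be its Kuranishi family. We use the following facts, shrinking $D$ when necessary.
\begin{enumerate}
\item[(a)] The base $D$ is smooth. Since $H^0(X,T_X)=0$, the family is universal, and has no non-trivial automorphisms over $D$ that are the identity on $X$. See \cite[\S1]{Huy99}.
\item[(b)] Any K\"ahler form on $X$ extends to a smooth family of K\"ahler forms on the fibres $X_t$ \cite[Theorem 15]{KS60}.
\item[(c)] The relative Barlet space of cycles in the fibres has countably many connected components, and each of them is proper over $D$ \cite[\S5]{DP04}.
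\item[(d)] There are $t\in D$ arbitrarily close to $0$ such that the proper positive-dimensional subvarieties of $X_t$ do not cover $X_t$. This follows from the theorem of Entov and Verbitsky \cite{EV16} that the complex structure of $X$ is a limit of Campana simple ones, that is, of structures for which these subvarieties fill a set of measure zero.
\end{enumerate}

\noindent
They give the following counterpart of Proposition \ref{prop:density}.

\begin{proposition}\label{prop:hkdensity}
Let $J$ be the complex structure of $X$. Let $\sigma$ be an anti-holomorphic involution, and $\omega$ a K\"ahler form with $\sigma^*\omega=-\omega$. There are pairs $(J',\omega')$ arbitrarily $C^0$-close to $(J,\omega)$ such that $J'$ is a simple complex structure, $\sigma$ is anti-holomorphic for $J'$, and $\omega'$ is a K\"ahler form for $J'$ with $\sigma^*\omega'=-\omega'$.
\end{proposition}

\begin{proof}
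The complex conjugate of $\mathcal X\to D$ is the Kuranishi family of the conjugate of $X$. By (a), $\sigma$ therefore extends to compatible anti-holomorphic involutions of the germs $\mathcal X$ and $D$. Using real coordinates, we may take $D$ to be a ball on which the involution is complex conjugation.

Let $\mathcal C$ be a connected component of the relative Barlet space, parametrizing non-zero cycles of a dimension $d$ with $0<d<n$. By (c) and Remmert's proper mapping theorem, the union $Z_{\mathcal C}\subset\mathcal X$ of these cycles is closed and analytic. The set
\[
D_{\mathcal C}=\{t\in D:\ X_t\subset Z_{\mathcal C}\}
\]
is the locus over which the proper map $Z_{\mathcal C}\to D$ has fibres of dimension $n$. It is therefore closed and analytic, and $D_{\mathcal C}\neq D$ by (d).

If $t$ lies in no $D_{\mathcal C}$, then the non-simple points of $X_t$ lie in the countably many proper analytic subsets $Z_{\mathcal C}\cap X_t$, so $X_t$ is simple. By Lemma \ref{lem:baire}, applied to $D$, such points $t$ are dense in the real ball $D^\sigma$.

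Over $D^\sigma$, the family is a proper submersion with a fibrewise involution. Parallel transport along rays, for an invariant Ehresmann connection, trivializes it equivariantly. We obtain a smooth family of complex structures $J_t$ on $X$, for $t\in D^\sigma$, such that $J_0=J$ and $\sigma$ is anti-holomorphic for each $J_t$. By (b), there are K\"ahler forms $\omega_t$ for $J_t$ with $\omega_0=\omega$, depending smoothly on $t$. It remains to take $J'=J_t$ and $\omega'=\frac12(\omega_t-\sigma^*\omega_t)$, for a small $t\in D^\sigma$ such that $X_t$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
Since $\sigma^*\omega=-\omega$, we have $\omega|_L=0$. Consider a finite family of concave toric domains of total volume $v<\vol(X,\omega)$. Choose $\varepsilon\in(0,1)$ with $v<(1-\varepsilon)^n\vol(X,\omega)$. Let $(J',\omega')$ be as in Proposition \ref{prop:hkdensity}, and put $\kappa=(1-\varepsilon)\omega'$. If $(J',\omega')$ is close enough to $(J,\omega)$, then
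\[
\omega(\xi,J'\xi)>\kappa(\xi,J'\xi)\quad\text{for all }\xi\neq0,\qquad\text{and}\qquad\vol(X,\kappa)>v.
\]
The result follows from Theorem \ref{thm:criterion}.
\end{proof}

\begin{thebibliography}{CCFHR14}

\bibitem[BaC07]{BaC07} J.-F. Barraud and O. Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. 166 (2007).

\bibitem[Bir97]{Bir97} P. Biran, \emph{Symplectic packing in dimension 4}, Geom. Funct. Anal. 7 (1997).

\bibitem[Bir01]{Bir01} P. Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. 11 (2001).

\bibitem[BiC09]{BiC09} P. Biran and O. Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem[BLW14]{BLW14} M. S. Borman, T.-J. Li and W. Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. 20 (2014).

\bibitem[BM14]{BM14} M. S. Borman and M. McLean, \emph{Bounding Lagrangian widths via geodesic paths}, Compos. Math. 150 (2014).

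\bibitem[BS22]{BS22} J. Brendel and F. Schlenk, \emph{Pinwheels as Lagrangian barriers}, arXiv:2210.00280.

\bibitem[Buh10]{Buh10} L. Buhovsky, \emph{A maximal relative symplectic packing construction}, J. Symplectic Geom. 8 (2010).

\bibitem[CCFHR14]{CCFHR14} K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings and V. G. B. Ramos, \emph{Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. 7 (2014).

\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier.

\bibitem[DP04]{DP04} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[Eck17]{Eck17} T. Eckl, \emph{K\"ahler packings and Seshadri constants on projective complex surfaces}, Differential Geom. Appl. 52 (2017).

\bibitem[EV16]{EV16} M. Entov and M. Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. 8 (2016).

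\bibitem[EV18]{EV18} M. Entov and M. Verbitsky, \emph{Unobstructed symplectic packing by ellipsoids for tori and hyperk\"ahler manifolds}, Selecta Math. 24 (2018).

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gro85]{Gro85} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem[Hin24]{Hin24} R. Hind, \emph{On the Gromov width of complements of Lagrangian tori}, arXiv:2405.03866.

\bibitem[Huy99]{Huy99} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999).

\bibitem[KS60]{KS60} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960).

\bibitem[LMS13]{LMS13} J. Latschev, D. McDuff and F. Schlenk, \emph{The Gromov width of 4-dimensional tori}, Geom. Topol. 17 (2013).

\bibitem[LW23]{LW23} F. Luef and X. Wang, \emph{Gaussian Gabor frames, Seshadri constants and generalized Buser--Sarnak invariants}, Geom. Funct. Anal. 33 (2023).

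\bibitem[MP94]{MP94} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).

\bibitem[Rie14]{Rie14} A. Rieser, \emph{Lagrangian blow-ups, blow-downs, and applications to real packing}, J. Symplectic Geom. 12 (2014).

\bibitem[Tei88]{Tei88} B. Teissier, \emph{Mon\^omes, volumes et multiplicit\'es}, in: Introduction \`a la th\'eorie des singularit\'es II, Hermann, 1988.

\bibitem[WN15]{WN15} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, arXiv:1510.00510.

\end{thebibliography}

\end{document}
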